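\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\TS}{\mathfrak{T}_S}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\unsat}{\mathsf{unsat}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\title{Optimal case splitting for finite sets\\ and cardinality constraints in SMT}
\author{Claude}
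\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solvers for finite sets with cardinality split their input into cases and pass the sizes of Venn regions, as unknowns, to an arithmetic solver. Bansal, Barrett, Reynolds and Tinelli gave a terminating, sound and complete calculus of this kind, without bounds on the number of cases or unknowns. We determine the trade-off between the two. For inputs with $d$ cardinality terms and for every $q\ge d$, we give a terminating, sound and complete calculus with at most $q$ unknowns per case. With $n$ set variables, no element variables and $\nu=\min(n,d)$, it produces at most
\[
\Bigl(1+\frac{\sqrt{\nu d}}{\log(2q/d)}\Bigr)^{d}(\log d)^{O(d)}
\]
cases. An unconditional lower bound matches this up to the last factor whenever $64\log(2q/d)\log d\le\nu$, and for all $q$ when $n\ge d$. Both bounds extend to element variables. For $n=d^{o(1)}$, the calculus decides arbitrary systems of linear inequalities over the cardinalities in randomized time $d^{(1/2+o(1))d}$ times a polynomial. The constant $1/2$ is optimal under the Strong Exponential Time Hypothesis.
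\end{abstract}

\section{Introduction}

An SMT solver that supports finite sets with cardinality divides the work between two components. A set solver splits the input into cases and, in each case, writes the cardinalities as sums of sizes of Venn regions. An arithmetic solver then looks for suitable sizes. The cost depends on the number of cases and on the number of unknown sizes in a case. These pull in opposite directions: splitting on regions can be avoided altogether, but only at the price of exponentially many unknowns.

Bansal, Barrett, Reynolds and Tinelli~\cite{BBRT} proved that a calculus of this kind is terminating, sound and complete. Their calculus introduces regions lazily to keep the unknowns few, but their theorem bounds neither quantity.

In this paper we give a calculus for the same theory, with the same three properties, in which both quantities are controlled. Suppose the input has $d$ cardinality terms and $n$ set and element variables, $k$ of which are element variables. Choose any $q\ge d$, and put
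\begin{equation}\label{eq:phi}
\nu=\min(n,d),\qquad \ell=\log\frac{2q}{d},\qquad
\Phi=\Bigl(1+\Bigl(k+\frac d\ell\Bigr)\sqrt{\frac\nu d}\,\Bigr)^{d}.
\end{equation}
Under every strategy, our calculus asks at most $\Phi\cdot(\log d)^{O(d)}$ arithmetic queries, each with at most $q$ unknown sizes (Theorem~\ref{thm:main}). Conversely, if $64\,\ell\log d\le\nu$ and $k\le n/2$, some inputs cannot be split into fewer than $2^{-17d}\Phi$ such cases by any method (Theorem~\ref{thm:lower}). In particular, with no element variables and no limit on the set variables, the worst-case number of cases is
\[
(d/\log q)^d\,(\log d)^{\pm O(d)}\qquad\text{for all } d\le q\le 2^d .
\]
So polynomially many unknowns are hardly better than $d$, which is the least possible number.

The calculus also gives a decision procedure whose running time has the leading factor $2^{O(n)}(\nu d)^{d/2}$, however many linear inequalities there are and however large their coefficients (Theorem~\ref{thm:time}). For $n=d^{o(1)}$, the exponent is conditionally optimal among all algorithms (Theorem~\ref{thm:seth}).

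\subsection{Related work}

Zarba~\cite{Zarba} showed that sets with membership and cardinality constraints are decidable. Procedures for the closely related Boolean algebra with Presburger arithmetic appear in~\cite{KNR,KR,SSK}. Kuncak and Rinard~\cite{KR} placed its quantifier-free fragment in NP. They used a theorem of Eisenbrand and Shmonin~\cite{ES} to show that $O(d\log d)$ nonempty regions suffice; see~\cite{MPK} for exact values in small dimensions. Listing all choices of these regions gives $2^{O(\nu d\log d)}$ cases.

Rohwedder and W\k{e}grzycki~\cite{RW} observed that the support of a lexicographically minimal solution of an integer program is determined by the sum of its columns. For $k=0$, this gives $d^{(1+o(1))d}$ cases with $O(d\log d)$ unknowns. We build on their observation. Our upper bound has a smaller exponent whenever $n\le d^{1-\varepsilon}$ or $\log q\ge d^{\varepsilon}$, and it remains valid with only $d$ unknowns. Covering minimal solutions by translated coordinate cones is also the idea behind standard pairs~\cite{HT}.

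The underlying algorithmic problem is to intersect an integer cone with a polyhedron~\cite{GR}. Dhar, Randolph and W\k{e}grzycki~\cite{DRW} study it for matrices with few rows and small entries, and theirs is the closest algorithmic work. We claim no priority for a running time of the form $d^{O(d)}$; our concern is the constant in the exponent. When the polyhedron is a single point, Jansen and Rohwedder~\cite{JR} achieve $d^{(1/2+o(1))d}$ for $0/1$ matrices, and Knop, Pilipczuk and Wrochna~\cite{KPW} exclude $d^{o(d)}$ under the Exponential Time Hypothesis.

Our upper bound uses Maurey's sampling argument~\cite{Pisier} and a fingerprint argument in the manner of Kleitman and Winston~\cite{KW}. Our lower bounds use Lindstr\"om's coin-weighing vectors~\cite{Lind}; coin weighing is also the main tool in~\cite{KPW}. The use of Behrend's construction~\cite{Behrend} to enforce consistency in a reduction is taken from Abboud et al.~\cite{ABHS}.

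\subsection{Formal Preliminaries}

Logarithms are binary, $\N$ contains $0$, and $[r]=\{1,\dots,r\}$. For a finite set $X$ and $\mu\in\N^X$, we write $|\mu|$ for the sum of the entries and $\supp\mu$ for the support. The indicator vector of $Y\subseteq X$ is $\one_Y$, and $\le$ on vectors is componentwise.

A \emph{linear set} with \emph{periods} $v_1,\dots,v_m\in\N^d$ is a set $a+\N v_1+\dots+\N v_m$ with $a\in\N^d$. A \emph{$q$-cover} of $M\subseteq\N^d$ is a family of linear sets, each with at most $q$ periods, whose union is $M$. The set $\N^d$ has no finite $q$-cover with $q<d$, since it is not contained in finitely many hyperplanes.

We use two external results, both only in Section~\ref{sec:eval}.
\begin{itemize}
\item Feasibility of an integer linear program with $m$ variables and length $L$ can be decided in randomized time $(\log 2m)^{O(m)}L^{O(1)}$~\cite{RR}.
\item For all $\kappa$ and $\delta>0$ there is a $D$ with the following property. Every $\kappa$-CNF on $N$ variables can be rewritten, in time $2^{\delta N}N^{O(1)}$, as a disjunction of at most $2^{\delta N}$ $\kappa$-CNFs on the same variables, in each of which every variable occurs at most $D$ times~\cite{IPZ,CIP}.
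\end{itemize}
The Strong Exponential Time Hypothesis (SETH) says that there is no $\delta>0$ such that, for every $\kappa$, satisfiability of $\kappa$-CNFs can be decided in randomized time $O(2^{(1-\delta)N})$.

\section{The Theory and Its Spectra}\label{sec:theory}

We work in the theory $\TS$ of~\cite{BBRT}. Element variables range over a countably infinite set, set variables over its finite subsets, and cardinality variables over $\N$. Set terms are built from set variables, $\emptyset$ and singletons $\{x\}$ by union $\sqcup$, intersection $\sqcap$ and difference $\setminus$. After naming the cardinality terms, an input has the form
\[
\cC=\cS\cup\cA\cup\{c_i\approx\card(s_i)\mid i\in[d]\}.
\]
Here $\cS$ consists of atoms $s\approx t$, $s\sqsubseteq t$, $x\in s$, $x\approx y$ and their negations. The set $\cA$ consists of linear arithmetic constraints on $c=(c_1,\dots,c_d)$ and possibly other cardinality variables. Terms may be nested and may share variables, so Restriction~3.1 of~\cite{BBRT} is not needed. In estimates we assume $d\ge4$, which can be arranged by repeating $\card(\emptyset)$.

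We replace $s\not\sqsubseteq t$ by $y\in s\setminus t$, and $s\not\approx t$ by $y\in(s\setminus t)\sqcup(t\setminus s)$, with $y$ fresh. The parameters $n$ and $k$ are counted after this step. Every remaining constraint in $\cS$ says that some term is empty:
\[
\begin{array}{c|c|c|c|c|c}
s\approx t& s\sqsubseteq t& x\in s& x\notin s& x\approx y& x\not\approx y\\ \hline
(s\setminus t)\sqcup(t\setminus s)& s\setminus t&\{x\}\setminus s&\{x\}\sqcap s&\{x\}\setminus\{y\}&\{x\}\sqcap\{y\}
\end{array}
\]
Let $s_0$ be the union of these terms.

A \emph{region} is a set $\rho$ of set and element variables. A set term $s$ has a truth value $s(\rho)\in\{0,1\}$, obtained by reading a set variable $S$ as ``$S\in\rho$'', a singleton $\{x\}$ as ``$x\in\rho$'', and the operations as Boolean connectives. Every term is false on the empty region. We call $\rho$ \emph{admissible} if $s_0(\rho)=0$, and \emph{named} if it contains an element variable. Its \emph{profile} is $(s_1(\rho),\dots,s_d(\rho))$. There are at most $2^\nu$ profiles, including $0$.

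Let $X$ be the set of nonzero profiles of admissible regions that are not named. A \emph{placement} is a set of admissible named regions in which every element variable occurs exactly once. Let $A$ be the set of vectors obtained by adding up the profiles of the regions of a placement. If $k=0$, then $A=\{0\}$.

The \emph{spectrum} $\Spec$ is the set of values taken by $(\card(s_1),\dots,\card(s_d))$ in models of $\cS$. Thus $\cC$ is satisfiable exactly when $\cA$ has a solution with $c\in\Spec$. We write $\N X$ for the set of finite sums of members of $X$.

\begin{lem}\label{lem:spec}
$\Spec=A+\N X$.
\end{lem}
\begin{proof}
In an interpretation, assign to each element $e$ the region $\rho_e$ consisting of the set variables that contain $e$ and the element variables that denote $e$. By induction on $s$, the element $e$ belongs to the value of $s$ if and only if $s(\rho_e)=1$. So $\cS$ holds exactly when all $\rho_e$ are admissible, and the vector of cardinalities is the sum of their profiles. In a model, the elements denoted by variables give a placement, and the others contribute a member of $\N X$.

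Conversely, take a placement and a finite list of admissible regions that are not named. Choose a separate element for each of all these regions, and put no other element in any set. This defines a model with the required cardinalities.
\end{proof}

\begin{rem}
A finite element sort of size $e\ge1$ costs one more cardinality term. It suffices to add $\card(U)\le e$, where $U$ is the union of all set variables and of the singletons of all element variables.
\end{rem}

\section{A Calculus with Few Unknowns}\label{sec:calculus}

Fix the input, an integer $q\ge d$ and a linear order on $X$. A vector in the spectrum usually arises in many ways. The calculus looks for only one of them.

\subsection{Canonical layouts}

A \emph{layout} is a pair $(a,\mu)\in A\times\N^X$. Its \emph{size} is $|\mu|$ and its \emph{value} is
\[
\val(a,\mu)=a+\sum_{v\in X}\mu(v)\,v .
\]
We order layouts first by size, then lexicographically by $a$, and then lexicographically by $\mu$. A layout is \emph{canonical} if it is the least one with its value. This is decidable, because a layout has finitely many predecessors. By Lemma~\ref{lem:spec}, $\val$ is a bijection from the canonical layouts to $\Spec$. Put
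\[
\tau=\lceil 3d\log d\rceil,\qquad V(s)=\bigl(20(1+s\sqrt{\nu/d}\,)\bigr)^d .
\]
The first two parts of the next lemma adapt familiar arguments~\cite{ES,RW}.

\begin{lem}\label{lem:canon}
\leavevmode
\begin{enumerate}
\item If $(a,\mu)$ is canonical and $\mu'\le\mu$, then $(a,\mu')$ is canonical.
\item If $(a,\mu)$ is canonical, then $|\supp\mu|\le\tau$. If moreover $m>d$ entries of $\mu$ are at least $\lambda$, then $\lambda+1\le m^{d/(m-d)}$.
\item For each integer $s\ge1$, at most $V(k+s)$ canonical layouts have size at most $s$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose a smaller layout $(a',\mu'')$ has the value of $(a,\mu')$. Then $(a',\mu''+\mu-\mu')$ is smaller than $(a,\mu)$ and has the same value.

(2) Suppose $m$ entries are at least $\lambda$. Let them range over $\{0,\dots,\lambda\}$ and set the others to $0$. By (1), the resulting layouts have distinct values, so
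\[
(\lambda+1)^m\le(m\lambda+1)^d\le m^d(\lambda+1)^d .
\]
This gives the second claim. With $\lambda=1$ it also gives $m-d\log(m+1)\le0$. The left side is convex in $m$ and vanishes at $0$. It is positive at $3d\log d$, because $3d\log d+1<d^3$. Hence $m\le\tau$.

(3) Let $t=k+s$ and $m=\lceil d/\nu\rceil$. The value $b$ of such a layout is a sum of exactly $t$ profiles, some of which may be $0$. Draw $m$ of these summands uniformly and independently, and let $y$ be $t/m$ times their sum. Then
\[
\mathbb{E}\,y=b,\qquad \mathbb{E}\,\|y-b\|_2^2\le t^2d/m\le t^2\nu .
\]
Over all $b$, there are at most $2^{\nu m}\le4^d$ possible points $y$. So the values lie in $4^d$ balls of radius $R=t\sqrt\nu$. The unit cubes centered at the integer points of such a ball lie in a ball of radius $R+\sqrt d/2$. Since the unit ball has volume at most $(2\pi e/d)^{d/2}$, there are at most $(5(1+R/\sqrt d))^d$ of these points.
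\end{proof}

When a layout uses more than $q$ profiles, its $q$ largest entries will be left to the arithmetic solver. Let $|\supp\mu|>q$. Rank the profiles by decreasing entry, with ties going to the earlier profile. Let $B(\mu)$ consist of the first $q$ profiles in this ranking. Call the next one the \emph{pivot}, and call its entry $\lambda\ge1$ the \emph{threshold}. Define
\[
\hat\mu(v)=\begin{cases}
\mu(v)&\text{if } v\notin B(\mu),\\
\lambda&\text{if } v\in B(\mu)\text{ precedes the pivot in the order on }X,\\
\lambda+1&\text{if } v\in B(\mu)\text{ follows the pivot in the order on }X.
\end{cases}
\]
Then $\hat\mu\le\mu$, and the two vectors have the same support, the same set $B$ and the same pivot. A vector $w$ with $|\supp w|>q$ is \emph{reduced} if $\hat w=w$. Every $\hat\mu$ is reduced.

\subsection{Derivation rules}

A \emph{state} is $\start$, $\unsat$, or a triple $\sigma=\st{a,\mu,Y}$ in which $(a,\mu)$ is a layout and $Y\subseteq X$. The triple \emph{represents} the layouts $(a,\mu+z)$ with $z\in\N^X$ and $\supp z\subseteq Y$. Their values form a linear set with $|Y|$ periods. We call $\sigma$ \emph{canonical} if $(a,\mu)$ is. A canonical state with $|Y|\le q$ is a \emph{query state}, and its \emph{query} is
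\[
\cA\ \wedge\ c=\val(a,\mu)+\sum_{v\in Y}z_v\,v ,
\]
with fresh unknowns $z_v$ ranging over $\N$.

A profile $v\in Y$ is \emph{undecided} if $\mu(v)=0$. Let
\[
\cF(\sigma)=\{T\mid \supp\mu\subseteq T\subseteq Y,\ (a,\one_T)\text{ is canonical}\}.
\]
An undecided profile is \emph{rarest} if no undecided profile belongs to fewer members of $\cF(\sigma)$.

\begin{figure}[t]
\centering
\textsc{Place Elements}
\[
\frac{\start}{\big\Vert_{a\in A}\ \st{a,0,X}}
\]
\textsc{Exchange}
\[
\frac{\st{a,\mu,Y}\text{ is not canonical}}{\unsat}
\]
\textsc{Region Split}
\[
\frac{\st{a,\mu,Y}\text{ is canonical}\qquad |Y|>q\qquad v\text{ is a rarest undecided profile}}
{\st{a,\mu+\one_{\{v\}},Y}\quad\Vert\quad\st{a,\mu,Y\setminus\{v\}}}
\]
\textsc{Fix Sizes}
\[
\frac{\st{a,\mu,Y}\text{ is canonical}\qquad |Y|>q\qquad\text{no profile is undecided}}
{\big\Vert_{w}\ \st{a,w,B(w)}}
\]
\textsc{Arithmetic Contradiction}
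\[
\frac{\st{a,\mu,Y}\text{ is a query state with an unsatisfiable query}}{\unsat}
\]
\caption{The rules; $\Vert$ separates branches. If $A$ is empty, \textsc{Place Elements} yields $\unsat$. In \textsc{Fix Sizes}, $w$ ranges over the reduced vectors with support $Y$ for which $(a,w)$ is canonical.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} lists the rules. Membership reasoning is confined to \textsc{Place Elements} and introduces no unknowns. Rule \textsc{Exchange} may discard solutions, but it never discards a canonical one. Only the last rule looks at $\cA$.

A \emph{derivation} begins with the one-node tree $\start$ and repeatedly applies a rule to a leaf, attaching the conclusions as children. It is a \emph{refutation} if it reaches a tree in which every leaf is $\unsat$.

\begin{exa}
Take the terms $\card(S)$ and $\card(T)$, no set constraints, and $q=2$. Then $A=\{0\}$, and $X$ consists of $u=(1,0)$, $v=(0,1)$ and $u+v$. No canonical layout uses both $u$ and $v$. Split on $u$. The right branch is a query state describing $\card(S)\le\card(T)$. On the left branch, split on $v$. Rule \textsc{Exchange} closes one child, and the other is a query state describing $\card(S)>\card(T)$.
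\end{exa}

\section{Calculus Correctness}\label{sec:correct}

The propositions of this section together prove our main theorem, in which $\Phi$ is given by~\eqref{eq:phi}.

\begin{thm}\label{thm:main}
For every $q\ge d$ and under every strategy, the calculus is terminating, refutation complete and sound for $\TS$. Each derivation tree has at most $\Phi\cdot(\log d)^{O(d)}$ query states, and each query adds at most $q$ unknowns to $\cA$. Moreover, the spectrum has a $q$-cover with at most $\Phi\cdot(\log d)^{O(d)}$ members.
\end{thm}

Call a triple in a derivation tree \emph{late} if it is a conclusion of \textsc{Fix Sizes}, and \emph{early} otherwise. Late states are query states, and the only possible child of a query state is $\unsat$. In an early state, $\mu$ is the indicator vector of a subset of $Y$, and $|\mu|$ counts the left branches of \textsc{Region Split} taken to reach it.

\subsection{Termination}

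\begin{prop}[Termination]\label{prop:term}
Every derivation is finite, and its tree has at most $\Phi\cdot(\log d)^{O(d)}$ query states.
\end{prop}
\begin{proof}
Both branches of \textsc{Region Split} lose an undecided profile, so the depth is at most $|X|+3$. A conclusion of \textsc{Fix Sizes} with threshold $\lambda$ has at least $d+1$ entries that are at least $\lambda$, and no entry above $\lambda+1$. By Lemma~\ref{lem:canon}(2),
\begin{equation}\label{eq:lambda}
\lambda+1\le(d+1)^d .
\end{equation}
So all rules branch finitely, and derivations are finite. For the count we use the following consequence of the definitions:
\begin{equation}\label{eq:V}
V(k+s)\le\Phi\cdot(\log d)^{O(d)}\qquad\text{if } s=O\bigl((d/\ell)\log^2d\bigr).
\end{equation}

\emph{Early query states.} Two of these have different layouts $(a,\mu)$. Indeed, their branches part either at the choice of $a$, or at a split on some $v$, after which $\mu(v)$ stays $1$ on one side and $0$ on the other. By Lemma~\ref{lem:canon}(3) and~\eqref{eq:V}, it suffices to show that $|\mu|=O((d/\ell)\log^2d)$. (Rounding this bound up to a positive integer changes $V$ by a factor of at most $2^d$.)

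If $q<4\tau^2$, then $\ell=O(\log d)$, and $|\mu|\le\tau$ is enough. So let $q\ge4\tau^2$. A state $\sigma$ to which \textsc{Region Split} applies has more than $q-\tau\ge q/2$ undecided profiles. Each member of $\cF(\sigma)$ contains at most $\tau$ of them. A rarest one therefore lies in at most a fraction $2\tau/q\le q^{-1/2}$ of the members. Hence a left branch divides $|\cF|$ by at least $\sqrt q$, and a right branch does not increase it.

At $\st{a,0,X}$ we have $|\cF|\le(\tau+1)^d$, because the members have distinct sums in $\{0,\dots,\tau\}^d$. At a canonical early state, $\cF$ contains $\supp\mu$. It follows that $q^{|\mu|/2}\le(\tau+1)^d$. As $\ell\le\log q$, we get $|\mu|\le 2(d/\ell)\log(\tau+1)$.

\emph{Late states.} These occur only if $q<\tau$, so~\eqref{eq:V} applies with $s=\tau$. By the same branching argument, different applications of \textsc{Fix Sizes} have different pairs $(a,Y)$. Different late states therefore have different layouts $(a,w)$. Let $N_j$ count those whose threshold satisfies $2^j\le\lambda<2^{j+1}$. They have $|w|\le2^{j+1}\tau$.

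For each of them, choose a set $B_0\subseteq B(w)$ of exactly $d$ profiles. Replace the entries of $w$ on $B_0$ by arbitrary numbers in $\{1,\dots,2^j\}$. This yields $2^{jd}$ vectors $w'\le w$ with the same support as $w$, and every $(a,w')$ is canonical.

The pair $(w',B_0)$ determines $w$. To see this, rank the profiles outside $B_0$, on which $w'$ and $w$ agree. The first $q-d$ form $B(w)\setminus B_0$, and the next is the pivot of $w$. Since $w$ is reduced, the pivot and its entry determine $w$ on $B_0$.

For a given $w'$ there are at most $\binom\tau d$ choices of $B_0\subseteq\supp w'$. Lemma~\ref{lem:canon}(3) now gives
\[
N_j\,2^{jd}\le\binom\tau d V(k+2^{j+1}\tau)\le\binom\tau d\,2^{(j+1)d}\,V(k+\tau).
\]
The factor $2^{jd}$ cancels, leaving $N_j\le(2e\tau/d)^d\,V(k+\tau)$. By~\eqref{eq:lambda}, only $O(d\log d)$ values of $j$ occur. The claim follows from~\eqref{eq:V}.
\end{proof}

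\subsection{Completeness}

\begin{prop}[Completeness]
If $\cC$ is unsatisfiable in $\TS$, every derivation extends to a refutation.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:term}, we can continue until no rule applies. Suppose some leaf is not $\unsat$. It is not $\start$, and it is canonical because \textsc{Exchange} does not apply. It has $|Y|\le q$, since otherwise \textsc{Region Split} or \textsc{Fix Sizes} would apply. So it is a query state, and its query is satisfiable. This gives a solution of $\cA$ with $c\in A+\N X$. By Lemma~\ref{lem:spec}, $\cC$ is satisfiable.
\end{proof}

\subsection{Soundness}

\begin{lem}\label{lem:keep}
Let $(a,\mu^*)$ be canonical. Suppose a rule other than \textsc{Arithmetic Contradiction} is applied to $\start$ or to a state representing $(a,\mu^*)$. Then one of the conclusions represents $(a,\mu^*)$.
\end{lem}
\begin{proof}
This is clear for \textsc{Place Elements}. Let $\st{a,\mu,Y}$ represent $(a,\mu^*)$. Then $\mu\le\mu^*$, so \textsc{Exchange} does not apply, by Lemma~\ref{lem:canon}(1). For \textsc{Region Split}, take the left branch if $\mu^*(v)\ge1$ and the right branch otherwise.

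For \textsc{Fix Sizes}, we have $\mu=\one_Y$ and hence $\supp\mu^*=Y$. The vector $w=\widehat{\mu^*}$ is reduced, has support $Y$ and satisfies $w\le\mu^*$. So $\st{a,w,B(w)}$ is a conclusion. It represents $(a,\mu^*)$ because $\mu^*-w$ is supported on $B(w)$.
\end{proof}

\begin{prop}[Soundness]
If $\cC$ has a refutation, it is unsatisfiable in $\TS$. If the first four rules are applied exhaustively, the linear sets of the query states form a $q$-cover of $\Spec$.
\end{prop}
\begin{proof}
Suppose $\cA$ has a solution with $c=b\in\Spec$, and take the canonical layout with value $b$. A query state representing it has a satisfiable query. By Lemma~\ref{lem:keep}, every derivation tree thus has a leaf that is $\start$ or represents this layout. So there is no refutation.

For the second claim, Lemma~\ref{lem:keep} shows that every canonical layout is represented by a query state. Conversely, the value of any layout lies in $\Spec$.
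\end{proof}

\section{Evaluation}\label{sec:eval}

We evaluate the calculus by its worst-case behavior. We first bound the time needed to run it, and then prove the two lower bounds.

\subsection{Derivation strategy}

Let $L$ be the length of the input, with numerals in binary. Let $p$ be the number of variables of $\cA$ other than $c_1,\dots,c_d$, plus the number of disequalities in $\cA$. The number of equations and inequalities is not restricted.

\begin{thm}\label{thm:time}
Satisfiability in $\TS$ can be decided in randomized time
\[
2^{O(n)}\,(\nu d)^{d/2}\,d^{o(d)}\,(\log(p+4))^{O(p)}\,L^{O(1)} .
\]
For $n=d^{o(1)}$ and $p=O(d)$, this is $d^{(1/2+o(1))d}L^{O(1)}$.
\end{thm}
\begin{proof}
Take $q=d\lceil\sqrt{\log d}\,\rceil$. By Lemma~\ref{lem:canon}(2) with $m=q+1$, all entries in late states are at most
\[
\Lambda=\bigl\lceil(q+1)^{d/(q+1-d)}\bigr\rceil=2^{O(\sqrt{\log d})}.
\]
So every canonical layout that the rules refer to has size at most $\tau\Lambda$. We tabulate all canonical layouts up to that size. Since $k+\tau\Lambda\le(1+k/d)\tau\Lambda$, their number is at most
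\[
H=V(k+\tau\Lambda)\le e^k(\nu d)^{d/2}\,2^{O(d\sqrt{\log d})}.
\]

First list the regions and their profiles. Next compute $A$ by dynamic programming over the sets $K$ of element variables. For each $K$, store the profile sums of the placements of just the variables in $K$; these arise from smaller sets by adding one region. Each stored vector is a sum of at most $k$ profiles, so the proof of Lemma~\ref{lem:canon}(3) bounds each list by $H$.

The canonical layouts of size $0$ are the pairs $(a,0)$. To get those of size $s$, increase one entry by $1$ in each canonical layout of size $s-1$, in all possible ways. Discard the values already seen, and keep the least layout for each remaining value. This is correct by Lemma~\ref{lem:canon}(1), because layouts are compared by size first. Using sorting, the table takes time $2^{O(n)}HL^{O(1)}$.

Now apply the first four rules exhaustively. Canonicity is a table lookup. Each early state carries the list $\cF(\sigma)$, from which a rarest profile is found by counting. A split partitions this list, so the lists at any one depth have total length at most $H$. The conclusions of \textsc{Fix Sizes} are the reduced table entries, grouped by $(a,\supp w)$. As the depth is at most $2^n+3$, this phase also takes time $2^{O(n)}HL^{O(1)}$. It leaves at most $H$ queries.

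In each query, substitute for $c$ and split each disequality into two inequalities. This gives at most $2^p$ integer programs with at most $q+p$ variables. Solve them by~\cite{RR}, with polynomially many repetitions to control the total error. Since $(\log q)^{O(q)}=d^{o(d)}$, the bound follows.
\end{proof}

\subsection{A lower bound on the number of cases}

Suppose a set solver replaces the set constraints by a list of cases, each of which writes $c$ as a nonnegative constant vector plus the contributions of at most $q$ regions of arbitrary size. If the list is correct for every $\cA$, it is a $q$-cover of the spectrum, as one sees by taking $\cA$ to be $c=b$. We show that such covers must be large, even if arbitrary periods are allowed.

\begin{lem}\label{lem:realize}
For every nonempty $X\subseteq\{0,1\}^d$ there are terms $s_1,\dots,s_d$ over $\lfloor\log|X|\rfloor+1$ set variables whose spectrum, with $\cS$ empty, is $\N X$. They can be written down in time polynomial in $d$ and $|X|$.
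\end{lem}
\begin{proof}
Choose a surjection $\pi$ from the nonempty regions onto $X$. Each nonempty region is described by a term built with $\sqcap$ and $\setminus$. Let $s_i$ be the union of these terms over the regions $\rho$ with $\pi(\rho)_i=1$, and apply Lemma~\ref{lem:spec}.
\end{proof}

We use Lindstr\"om's vectors in the following form. Index $2^r$ coordinates by the subsets $\zeta\subseteq[r]$. For $\alpha\subseteq[r]$, let $E_\alpha$ be the family of subsets of $\alpha$ of even size. Thus $|E_\alpha|=2^{J_\alpha}$, where $J_\alpha=\max(|\alpha|-1,0)$. For $W\subseteq E_\alpha$, let $f_{\alpha,W}$ be the $0/1$ vector with
\[
f_{\alpha,W}(\zeta)=1\iff\zeta\cap\alpha\in W .
\]
An \emph{$\alpha$-sum} is a sum, possibly empty, of vectors $f_{\alpha,W}$. Its \emph{weight} is the sum of the corresponding numbers $|W|$.

\begin{lem}\label{lem:tri}
The weight of an $\alpha$-sum depends only on the vector. For each $\alpha\subseteq[r]$, let $F_\alpha$ and $F'_\alpha$ be $\alpha$-sums that are either equal or of different weights. If $\sum_\alpha F_\alpha=\sum_\alpha F'_\alpha$, then $F_\alpha=F'_\alpha$ for all $\alpha$.
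\end{lem}
\begin{proof}
Put $\chi_\alpha(f)=\sum_{\zeta\subseteq\alpha}(-1)^{|\zeta|}f(\zeta)$. Then $\chi_\alpha(f_{\alpha,W})=|W|$, which proves the first claim. If $\alpha\not\subseteq\beta$, toggling a fixed member of $\alpha\setminus\beta$ shows that $\chi_\alpha(f_{\beta,W})=0$. Suppose $\alpha$ is maximal under inclusion with $F_\alpha\ne F'_\alpha$. Applying $\chi_\alpha$ to the equation shows that $F_\alpha$ and $F'_\alpha$ have the same weight, a contradiction.
\end{proof}

The next lemma shows that the estimate in Lemma~\ref{lem:canon}(3) can be attained up to a factor $2^{O(d)}$.

\begin{lem}\label{lem:sumset}
Let $64\log d\le\nu\le d$, and let $t\ge64d(\log d)/\nu$ be an integer. There is a set $X\subseteq\{0,1\}^d$ of at most $d^32^{\nu/8}$ vectors, all with first coordinate $1$, such that at least $(t\sqrt{\nu/d}/128)^d$ vectors in $\N X$ have first coordinate at most $t$.
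\end{lem}
\begin{proof}
Choose $h=2^r$ with $8d/\nu\le h<16d/\nu$, and put $T=\lfloor t/(4h)\rfloor$. The hypotheses give
\[
8\le h\le d,\qquad T\ge r,\qquad T\ge t/(8h),\qquad h(T+r)\le t/2 .
\]
Divide the last $d-1$ coordinates into $\lfloor(d-1)/h\rfloor$ blocks of length $h$, and further blocks whose lengths are distinct powers of two below $h$. There are at most $\nu/8+\log d$ blocks. Write $h_i=2^{r_i}$ for the length of block $i$, and index its coordinates by the subsets of $[r_i]$.

For $\alpha\subseteq[r]$ and $0\le j\le J_\alpha$, fix $W\subseteq E_\alpha$ of size $2^j$ and abbreviate $f_{\alpha,W}$ to $f_{\alpha,j}$. Let $I$ be any set of blocks $i$ with $\alpha\subseteq[r_i]$. Define $g(\alpha,j,I)$ to have first coordinate $1$, to equal $f_{\alpha,j}$ on the blocks in $I$, and to vanish elsewhere. Let $X$ consist of these vectors. Then $|X|\le hr\,2^{\nu/8+\log d}\le d^32^{\nu/8}$.

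Write each integer $0\le y<T2^{J_\alpha}$ as $y=y^*2^{J_\alpha}+\sum_{j<J_\alpha}y^{(j)}2^j$, with $y^*<T$ and bits $y^{(j)}$. Then
\[
F_\alpha(y)=y^*f_{\alpha,J_\alpha}+\sum_{j<J_\alpha}y^{(j)}f_{\alpha,j}
\]
is an $\alpha$-sum of weight $y$. Choose such an integer $y_{i,\alpha}$ for every block $i$ and every $\alpha\subseteq[r_i]$. Form the vector in $\N^{d-1}$ whose $i$th block is $\sum_\alpha F_\alpha(y_{i,\alpha})$. By Lemma~\ref{lem:tri}, different choices give different vectors.

Each of these vectors consists of the last $d-1$ coordinates of a sum of at most $h(T+r)\le t/2$ members of $X$. Indeed, for each $\alpha$ take
\[
g\bigl(\alpha,j,\{i\mid y_{i,\alpha}^{(j)}=1\}\bigr)\quad(j<J_\alpha),\qquad
g\bigl(\alpha,J_\alpha,\{i\mid y^*_{i,\alpha}\ge m\}\bigr)\quad(m\in[T]).
\]
Adding copies of $(1,0,\dots,0)\in X$ gives at least $\lfloor t/2\rfloor$ different first coordinates not exceeding $t$.

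Since $J_\alpha\ge|\alpha|-1$, and the subsets of $[r_i]$ have average size $r_i/2$, the number of choices of the $y_{i,\alpha}$ is at least
\[
\prod_i\bigl(T\sqrt{h_i}/2\bigr)^{h_i}
=\bigl(T\sqrt h/2\bigr)^{d-1}\prod_i(h_i/h)^{h_i/2}
\ge\bigl(T\sqrt h/2\bigr)^{d-1}2^{-h}.
\]
The last step uses $\sum_{m\ge1}m2^{-m}=2$. Both $T\sqrt h/2$ and $\lfloor t/2\rfloor$ are at least $t\sqrt{\nu/d}/64$, and $h\le d$. This proves the bound.
\end{proof}

\begin{thm}\label{thm:lower}
Let $q\ge d$, $k\le n/2$ and $64\,\ell\log d\le\nu$. There is an input with $d$ cardinality terms and at most $n$ set and element variables, at most $k$ of them element variables, such that every $q$-cover of its spectrum has at least $2^{-17d}\Phi$ members.
\end{thm}
\begin{proof}
Put $t=\max(k,\lceil d/\ell\rceil)$, so that $t\ge64d(\log d)/\nu$. Take $X$ from Lemma~\ref{lem:sumset} and realize it by Lemma~\ref{lem:realize}. This uses at most $\nu/8+3\log d+1\le n/2$ set variables. Let $M$ be the set of vectors in $\N X$ with first coordinate at most $t$. Since $t\sqrt{\nu/d}\ge\nu/\ell\ge1$, we have $\Phi\le(3t\sqrt{\nu/d})^d$, and so $|M|\ge2^{-9d}\Phi$.

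Suppose first that $t=k$. Add the constraint $s_1\sqsubseteq\{x_1\}\sqcup\dots\sqcup\{x_k\}$. The spectrum is then the finite set $M$. A finite linear set is a single point, so a cover needs $|M|$ members.

Otherwise $d/\ell\le t\le2d/\ell$. We add no constraint, so the spectrum is $\N X$. No coordinate of a vector in $\N X$ exceeds its first coordinate. Hence every nonzero period of a linear set contained in $\N X$ has first coordinate at least $1$. A point of $M$ in such a set therefore uses at most $t$ nonzero periods, counted with multiplicity. As $q/t\le\ell\,2^{\ell-1}$, a member of a $q$-cover contains at most
\[
\binom{t+q}{t}\le\bigl(e(1+q/t)\bigr)^t\le(e\,4^\ell)^t\le2^{4\ell t}\le2^{8d}
\]
points of $M$. So at least $2^{-17d}\Phi$ members are needed.
\end{proof}

\begin{cor}
Let $k=0$, $n\ge d$ and $d\le q\le2^d$. The worst-case size of a smallest $q$-cover of the spectrum is $(d/\log q)^d(\log d)^{\pm O(d)}$.
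\end{cor}
\begin{proof}
Here $\Phi=(1+d/\ell)^d$ and $\ell\le\log q\le\ell\log d$. The upper bound is Theorem~\ref{thm:main}. If $64\,\ell\log d\le d$, the lower bound is Theorem~\ref{thm:lower}. Otherwise $d/\log q<64\log d$, and the lower bound is trivial.
\end{proof}

\subsection{A lower bound on the running time}

Theorem~\ref{thm:lower} does not restrict procedures that use $\cA$ in some other way than by refuting cases. For inputs with few variables, we can exclude faster procedures of any kind, assuming SETH.

\begin{thm}\label{thm:seth}
Assume SETH and let $0<\varepsilon<1/2$. No algorithm decides satisfiability in $\TS$ in time $2^{O(n)}d^{(1/2-\varepsilon)d}L^{O(1)}$. This holds even if $k=0$, $n\le\log^4d$, and $\cA$ only equates each $c_i$ with a numeral.
\end{thm}
\begin{proof}
Let $\varphi$ be a $\kappa$-CNF on $N$ variables, each occurring at most $D$ times. Here $\kappa$ and $D$ are constants and $N$ is large. Fix a small $\eta>0$, depending only on $\varepsilon$, and put
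\[
r=\lfloor(1-\eta)\log N\rfloor,\qquad h=2^r,\qquad b=\lfloor(1/2-2\eta)r\rfloor .
\]
Divide the variables into $\lceil N/b\rceil$ \emph{packets} of at most $b$ variables. Divide the packets into \emph{packet groups} and the clauses into \emph{clause groups}, so that there are $O(N/\log^2N)$ groups with at most $\lceil\log^2N\rceil$ members each. A packet group \emph{touches} its members, and a clause group touches the packets whose variables it mentions. Each packet is touched by one packet group and at most $Db$ clause groups.

\emph{Coordinates.} Two packets \emph{conflict} if some group touches both. A packet has $O(\log^3N)$ conflicts. Call $\alpha\subseteq[r]$ \emph{large} if $|\alpha|\ge(1/2-\eta)r$. There are $h'=(1-o(1))h$ large sets.

Take $\lceil N/(bh')\rceil+O(\log^3N)$ blocks of $h$ coordinates. Give each packet its own \emph{slot} $(i,\alpha)$, with $i$ a block and $\alpha$ large, so that conflicting packets lie in different blocks. A greedy choice succeeds, because the blocks outnumber those that are full or hold a conflicting packet. Add one private coordinate for each group. The number of coordinates is then $d=(1+o(1))N/b$.

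\emph{Codes.} Let $g=\lceil\sqrt b\,\rceil$ and $m=\lceil2^{b/g}\rceil$. Identify the assignments to a packet with distinct vectors $y\in\{0,\dots,m-1\}^g$, and put
\[
\beta(y)=\sum_{j=1}^g y_j(Dbm)^{j-1}+\|y\|_2^2\,(Dbm)^g .
\]
Then $\beta(y)<R$, where $R=gm^2(Dbm)^g=2^{b+o(b)}$. For $1\le u\le Db$ we have
\begin{equation}\label{eq:behrend}
\beta(y^1)+\dots+\beta(y^u)=u\,\beta(y)\quad\Longrightarrow\quad y^1=\dots=y^u=y .
\end{equation}
Indeed, the lower $g$ digits produce no carries. So $\sum_j y^j=uy$ and $\sum_j\|y^j\|_2^2=u\|y\|_2^2$, which gives $\sum_j\|y^j-y\|_2^2=0$.

For large $N$, every large $\alpha$ has $|E_\alpha|\ge DbR$. For a packet $P$ with slot $(i,\alpha)$, reserve disjoint lists of $R$ members of $E_\alpha$, one for each clause group $\Gamma$ touching $P$. Let $W_{P,\Gamma}(y)$ consist of the first $\beta(y)$ members of the list of $\Gamma$. For the packet group $\Gamma_0$ of $P$, let $W_{P,\Gamma_0}(y)$ be the complement in $E_\alpha$ of the union of these sets.

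\emph{Vectors.} Consider a group $\Gamma$ and an assignment $(y_P)$ to the packets it touches. If $\Gamma$ is a clause group, require that the assignment satisfy its clauses. The associated vector has a $1$ in the private coordinate of $\Gamma$. For each touched packet $P$, with slot $(i,\alpha)$, its $i$th block is $f_{\alpha,W}$ with $W=W_{P,\Gamma}(y_P)$. Its other entries are $0$. The touched packets lie in different blocks, so this defines a $0/1$ vector. Let $X$ be the set of all these vectors.

The \emph{target} has a $1$ in every private coordinate. Its $i$th block is the sum of $f_{\alpha,E_\alpha}$ over the occupied slots $(i,\alpha)$. A satisfying assignment of $\varphi$ selects one vector for each group, and these add up to the target.

Conversely, suppose the target lies in $\N X$. The private coordinates force exactly one vector for each group. Consider a packet with slot $(i,\alpha)$. Let $y$ be the assignment it receives from its packet group, and let $y^1,\dots,y^u$ be those it receives from clause groups. Its contribution to block $i$ is an $\alpha$-sum of weight
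\[
|E_\alpha|-u\,\beta(y)+\beta(y^1)+\dots+\beta(y^u).
\]
If this weight is $|E_\alpha|$, then all $y^j$ equal $y$ by~\eqref{eq:behrend}, and the contribution is exactly $f_{\alpha,E_\alpha}$. So Lemma~\ref{lem:tri} applies in each block, and it shows that every contribution equals $f_{\alpha,E_\alpha}$. By~\eqref{eq:behrend}, the groups agree on every packet. Hence $\varphi$ is satisfiable.

\emph{Cost.} We have $|X|=2^{O(\log^3N)}$. Lemma~\ref{lem:realize} turns membership of the target in $\N X$ into an input of the stated form, with $n=O(\log^3N)$ and $L=2^{o(N)}$. Also
\[
d\log d=\frac{(1+o(1))N}{(1/2-2\eta)(1-\eta)} .
\]
For small enough $\eta$, the assumed algorithm decides $\varphi$ in time $O(2^{(1-\varepsilon)N})$. Sparsification with $\delta=\varepsilon/2$ then decides all $\kappa$-CNFs in time $2^{(1-\varepsilon/2)N}N^{O(1)}$, for every $\kappa$. This contradicts SETH.
\end{proof}

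\section{Conclusion}

We gave a terminating, sound and complete calculus for finite sets with cardinality in which the number of unknown region sizes can be limited to any $q\ge d$. In the range of Theorem~\ref{thm:lower}, its number of cases is optimal up to a factor $(\log d)^{O(d)}$, simultaneously in $n$, $k$, $d$ and $q$.

Three questions remain open. The first is whether that factor can be lowered to $2^{O(d)}$. The second is the number of cases when $n$ is much smaller than $d$ and $\log q$ is close to $n$. The third is the best running time when $n$ is comparable to $d$, where our bounds leave the constant $\gamma$ in $d^{\gamma d}$ between $1/2$ and $1$. We have not implemented the calculus, and our results say nothing about its performance on verification benchmarks.

\end{document}
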